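\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dv}{div}

\title{The critical dimension of optimal quantisers\\ for Gaussian measures on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An optimal $n$-point quantiser of a Gaussian measure on a Hilbert space spans a finite-dimensional subspace. When the covariance eigenvalues vary regularly with index $-b$, Luschgy and Pag\`es conjectured that the dimension of this subspace is asymptotic to $(2/b)\log n$, and they proved the corresponding lower bound. This article shows that the dimension has order $\log n$, but that the conjectured constant is too small for every $b$. For Brownian motion, where the conjecture predicts $\log n$, the dimension of every optimal quantiser eventually lies between $1.07\log n$ and $2.13\log n$.

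\smallskip\noindent
\textbf{Keywords.} Functional quantisation $\bullet$ critical dimension $\bullet$ Gaussian measures $\bullet$ Anderson's inequality

\smallskip\noindent
\textbf{2020 MSC.} 60G15 $\bullet$ 60B11 $\bullet$ 94A29 $\bullet$ 94A34
\end{abstract}

\section{Introduction}

Functional quantisation replaces the law of a stochastic process by finitely many weighted paths. It is the infinite-dimensional form of both $k$-means clustering and fixed-rate source coding, and it supplies cubature rules on path space \citep{PP05}. Given a centred Gaussian measure $\gamma$ on a separable Hilbert space $X$, an \emph{$n$-optimal quantiser} is a set $\alpha\subset X$ attaining
\begin{equation}\label{eq:D}
 D_n:=\min_{\#\alpha\le n}\int_X\min_{a\in\alpha}\norm{x-a}^2\,\gamma(\rd x).
\end{equation}

This article studies the dimension of the space spanned by such a set. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the covariance eigenvalues of $\gamma$. \citet{LP02} showed that an optimal quantiser spans the leading $d$ eigenvectors for some $d\le n-1$. The least such $d$ over all $n$-optimal quantisers is the \emph{critical dimension} $d_n^\ast$. It is the number of Karhunen--Lo\`eve coordinates that must be kept in order to solve \eqref{eq:D} exactly.

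Suppose that the eigenvalues vary regularly with index $-b<-1$. \citet{LP04} proved that $D_n$ is then asymptotically equal to Shannon's distortion--rate function at rate $\log n$. Shannon's solution uses about $(2/b)\log n$ coordinates, and this led to the conjecture
\begin{equation}\label{eq:conj}
 d_n^\ast\sim\frac2b\log n ,
\end{equation}
which reads $d_n^\ast\sim\log n$ for Brownian motion. The conjecture and the numerical evidence for it are discussed by \citet{PP05}, \citet{LPW10} and \citet{LP14}. The last of these papers proves that $\liminf d_n^\ast/\log n\ge 2/b$, and that truncation at the conjectured dimension does not change the leading order of the error. We know of no earlier upper bound of logarithmic order.

The main result shows that \eqref{eq:conj} has the right order and the wrong constant.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a centred nondegenerate Gaussian measure on an infinite-dimensional separable Hilbert space, whose covariance eigenvalues vary regularly with index $-b$ for some $b\ge1$. For each $n$, let $\alpha_n$ be any $n$-optimal quantiser and let $d_n:=\dim\spn\alpha_n$. Then:
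\begin{enumerate}
\item $\displaystyle\limsup_{n\to\infty}\frac{d_n}{\log n}\le 2^{1/b}\,\frac{2(b+1)}{b^2}$;
\item $\displaystyle\liminf_{n\to\infty}\frac{d_n}{\log n}\ge\frac{2}{b-\delta_b}$, where the constant
\[
 \delta_b:=\frac{\log2}{2}+\int_0^1\Bigl[\frac1{12}\log(2+t^b)-\frac32\log\Bigl(1+\frac23t^b\Bigr)\Bigr]\rd t
\]
is strictly positive.
\end{enumerate}
In particular, \eqref{eq:conj} is false for every such measure.
\end{theorem}

One step of the proof parallels an idea from the theory of maximum a posteriori estimation. \citet{L23} bounds the Gaussian mass of a ball by the product of a size factor and a \emph{decentring} factor, the latter measured in the Cameron--Martin norm. A ball whose mass is competitive must therefore lie near a bounded subset of the Cameron--Martin space. Similar reasoning applies to the Voronoi cells of an optimal quantiser, and it shows that every cell has mass $n^{-1+o(1)}$.

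The same factorisation suggests why \eqref{eq:conj} fails. A cell near the origin loses no mass through decentring, so it must be narrower than a typical cell. Among narrow cells it pays to quantise directions whose variance is too small to be of use elsewhere. Such cells can be rare enough to leave the asymptotics of $D_n$ unchanged, but they count fully towards $d_n$.

\subsection{Outline}

Section~\ref{sec:prelim} collects the known results used in the proof. Section~\ref{sec:cells} gives a decentring bound for Voronoi cells (Proposition~\ref{prop:anderson}) and deduces uniform estimates for their masses (Corollary~\ref{cor:cells}). Section~\ref{sec:bounds} proves the upper bound by examining the boundary of one cell. It then proves the lower bound by testing the quantiser against points with a component in the first unused direction. Section~\ref{sec:conseq} states consequences for Gaussian processes, and Section~\ref{sec:closing} lists the questions that remain.

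\section{Preliminaries and related work}\label{sec:prelim}

The hypotheses of Theorem~\ref{thm:main} are in force throughout. Terms $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$ and are uniform in the choice of optimal quantiser and of its cells. The closed ball of radius $r$ about $x$ is $B_r(x)$, and $|\cdot|$ is the Euclidean norm on $\R^d$.

\subsection{Gaussian measures}

Let $(e_k)$ be an orthonormal eigenbasis of the covariance, and write $x_k:=\ip{x}{e_k}$. Under $\gamma$ these coordinates are independent with laws $N(0,\lambda_k)$. The Cameron--Martin space $E$ consists of those $h\in X$ for which $\norm{h}_E^2:=\sum_kh_k^2/\lambda_k$ is finite. Its unit ball is compact in $X$, and $\norm{h}^2\le\lambda_1\norm{h}_E^2$.

The bound used by \citet[Proposition~3.1]{L23}, who derives it from \citet[Proposition~11.19]{GV17}, is
\begin{equation}\label{eq:lambley}
 \gamma(B_r(x))\le\exp\Bigl(-\min_{h\in E\cap B_r(x)}\tfrac12\norm{h}_E^2\Bigr)\,\gamma(B_r(0)).
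\end{equation}
We need a version for other sets, which is proved in Section~\ref{sec:cells}.

Anderson's inequality \citep{A55} will be used in the following form. If $\nu$ is a centred isotropic Gaussian measure on $\R^d$ and $f\ge0$ is nonincreasing, then $\int f(|w-z|)\,\nu(\rd z)$ is a nonincreasing function of $|w|$. We also use the elementary formula
\begin{equation}\label{eq:gauss}
 \mathbb{E}\,e^{-t(\xi-c)^2/2}=(1+ts)^{-1/2}\exp\Bigl(-\frac{tc^2}{2(1+ts)}\Bigr),\qquad \xi\sim N(0,s),\quad t\ge0,\quad c\in\R .
\end{equation}

If $V$ is a closed convex set of positive measure, then continuous affine functions have log-concave laws under $\gamma(\,\cdot\mid V)$. Every centred log-concave real random variable $\xi$ satisfies
\begin{equation}\label{eq:lc}
 \mathbb{P}(\xi\le0)\ge 1/e\qquad\text{and}\qquad(\mathbb{E}|\xi|)^2\ge\kappa\,\mathbb{E}\xi^2,
\end{equation}
with an absolute constant $\kappa>0$. These are the inequalities of Gr\"unbaum and Borell \citep[see][Section~5]{LV07}.

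\subsection{Optimal quantisers}

The \emph{Voronoi cells} of $\alpha=\{a_1,\dots,a_n\}$ are the closed convex sets
\[
 V_i:=\{x\in X:\norm{x-a_i}\le\norm{x-a_j}\text{ for all }j\}.
\]
They cover $X$ and overlap only in null sets. Write $p_i:=\gamma(V_i)$ and $p_\ast:=\min_ip_i$.

\begin{theorem}[{\citealp[Sections~2 and~3]{LP02}}]\label{thm:LP}
For every $n$ there is an $n$-optimal quantiser, and $D_n\to0$. Any $n$-optimal quantiser $\alpha$ has exactly $n$ points, and:
\begin{enumerate}
\item $p_i>0$ and $a_i$ is the centroid of its cell, i.e.\ $a_i=p_i^{-1}\int_{V_i}x\,\gamma(\rd x)$;
\item if $d=\dim\spn\alpha$, then $\spn\alpha$ is spanned by eigenvectors belonging to $\lambda_1,\dots,\lambda_d$.
\end{enumerate}
\end{theorem}

The finite-dimensional form of (b) goes back to \citet{TLF95}. When eigenvalues are repeated, we choose the eigenbasis so that $\spn\alpha=\spn\{e_1,\dots,e_d\}$. Since $D_n\ge\sum_{k>d_n}\lambda_k$, we have $d_n\to\infty$.

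Let $\Delta_n:=D_n-D_{n+1}$. Adding a point $z\in X$ to an $n$-optimal quantiser gives
\begin{equation}\label{eq:add}
 \int_X\Bigl(\min_i\norm{x-a_i}^2-\norm{x-z}^2\Bigr)_+\gamma(\rd x)\le\Delta_n .
\end{equation}
Deleting $a_i$ and assigning its cell to $a_j$ gives, by the centroid property,
\begin{equation}\label{eq:remove}
 p_i\norm{a_i-a_j}^2\ge\Delta_{n-1}\qquad\text{for all }i\ne j .
\end{equation}
Comparisons of this kind are known as micro--macro inequalities. They were used in finite dimensions by \citet{GLP12}; see also \citet{J12} on the geometry of optimal codebooks.

\subsection{Regular variation}

Regular variation with index $-b$ means that $\lambda_{\lceil tk\rceil}/\lambda_k\to t^{-b}$ as $k\to\infty$, for each $t>0$. It implies that $\lambda_k=k^{-b+o(1)}$, that $\lambda_{k+1}\sim\lambda_k$, and that $1\le\lambda_k/\lambda_d\le C(d/k)^{b+1}$ for $k\le d$ \citep[Chapter~1]{BGT87}. Hence, if $f$ is continuous on $[1,\infty)$ and $|f(s)|\le C(1+\log s)$, dominated convergence gives
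\begin{equation}\label{eq:rv}
 \lim_{d\to\infty}\frac1d\sum_{k\le d}f\Bigl(\frac{\lambda_k}{\lambda_d}\Bigr)
 =\lim_{d\to\infty}\frac1d\sum_{k\le d}f\Bigl(\frac{\lambda_k}{\lambda_{d+1}}\Bigr)=\int_0^1f(t^{-b})\,\rd t .
\end{equation}

\section{Gaussian masses of Voronoi cells}\label{sec:cells}

The proof of \eqref{eq:lambley} shifts $\gamma$ to the point of least Cameron--Martin norm in the ball. For a cell, the natural shift is to the centroid, and the size factor can be written in terms of conditional variances. The resulting inequality is a standard relative-entropy bound. It involves the nonnegative function
\[
 J(c):=\tfrac12(c-1-\log c),\qquad c>0,
\]
which is decreasing on $(0,1]$.

\begin{proposition}[Explicit Anderson inequality at the centroid]\label{prop:anderson}
Let $V\subset X$ be a Borel set of positive measure with centroid $a$, and let $c_k\lambda_k$ be the variance of $x_k$ under $\gamma(\,\cdot\mid V)$. Then $a\in E$ and
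\[
 \gamma(V)\le\exp\Bigl(-\tfrac12\norm{a}_E^2\Bigr)\exp\Bigl(-\sum_kJ(c_k)\Bigr).
\]
\end{proposition}

\begin{proof}
Fix $m$, and obtain $\gamma'$ from $\gamma$ by changing the law of $x_k$ to $N(\ip{a}{e_k},c_k\lambda_k)$ for $k\le m$. Jensen's inequality gives
\[
 1\ge\gamma'(V)\ge\gamma(V)\exp\Bigl(\int\log\frac{\rd\gamma'}{\rd\gamma}(x)\,\gamma(\rd x\mid V)\Bigr).
\]
The integral equals $\sum_{k\le m}\bigl[\ip{a}{e_k}^2/(2\lambda_k)+J(c_k)\bigr]$. Now let $m\to\infty$.
\end{proof}

The size factor shows that a heavy cell can be split profitably. The decentring factor shows that a light cell can be merged cheaply with another. Together they control every cell.

\begin{corollary}\label{cor:cells}
We have $\Delta_n=n^{-1+o(1)}$. Every cell of an $n$-optimal quantiser satisfies
\[
 p_i=n^{-1+o(1)}\qquad\text{and}\qquad\norm{a_i}_E^2\le(2+o(1))\log n .
\]
\end{corollary}

\begin{proof}
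Take any cell with $p_i\ge1/n$, and let $m:=\lfloor2\log n\rfloor+1$. Since $J(c)\ge1/2$ for $c\le e^{-2}$, Proposition~\ref{prop:anderson} provides $k\le m$ with $c_k\ge e^{-2}$. Let $t$ be the mean of $|\ip{x-a_i}{e_k}|$ under $\gamma(\,\cdot\mid V_i)$. Replace $a_i$ by the two points $a_i\pm te_k$, and divide $V_i$ according to the sign of $\ip{x-a_i}{e_k}$. This lowers the error by $p_it^2$, so \eqref{eq:lc} yields
\begin{equation}\label{eq:split}
 \Delta_n\ge\kappa e^{-2}\lambda_m\,p_i=n^{o(1)}p_i .
\end{equation}
Such a cell always exists, and therefore $\Delta_n\ge n^{-1+o(1)}$.

Next, Proposition~\ref{prop:anderson} gives $\norm{a_j}_E^2\le2\log(1/p_\ast)$ for all $j$. Any two points of the quantiser thus have squared distance at most $8\lambda_1\log(1/p_\ast)$. Applying \eqref{eq:remove} to the lightest cell, we obtain
\[
 \Delta_{n-1}\le8\lambda_1\,p_\ast\log(1/p_\ast).
\]
Because $p_\ast\le1/n$, this shows that $\Delta_{n-1}\le8\lambda_1(\log n)/n$ for $n\ge3$. Because $\Delta_{n-1}\ge n^{-1+o(1)}$, it also shows that $p_\ast\ge n^{-1+o(1)}$, which gives the bound on $\norm{a_i}_E$. The upper bound on $p_i$ now follows from \eqref{eq:split}.
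\end{proof}

\section{Bounds on the critical dimension}\label{sec:bounds}

Fix an $n$-optimal quantiser and write $d=d_n$. We identify its span with $\R^d$ through $e_1,\dots,e_d$. The cells are cylinders over polyhedra in $\R^d$, which are again denoted by $V_i$.

\subsection{The upper bound}

Let $g$ be the density of the marginal of $\gamma$ on $\R^d$. Choose a point $a=a_i$ of the quantiser for which $|\ip{a}{e_d}|$ is maximal. This maximum is positive because the quantiser spans $\R^d$. Put $V:=V_i$, $p:=p_i$ and $y:=x-a$.

Define a finite measure $\sigma$ on $\partial V$ as follows. On the facet $V\cap V_j$, it has density $g/|a_j-a|$ with respect to surface measure. Write $|\sigma|$ for its total mass. The outward normal on this facet is $(a_j-a)/|a_j-a|$, so the divergence theorem reads
\begin{equation}\label{eq:div}
 \int_V\dv(gv)\,\rd x=\sum_{j\ne i}\int_{V\cap V_j}\ip{v}{a_j-a}\,\rd\sigma
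\end{equation}
for smooth vector fields $v$ which, together with their derivatives, grow at most polynomially.

The next lemma shows that the boundary of $V$ is narrow in every coordinate direction. Its second step is a second-variation computation of the type familiar from \citet{P82}.

\begin{lemma}[The extremal cell is narrow]\label{lem:narrow}
With $\theta:=2\lambda_d$,
\[
 \int y_k^2\,\rd\sigma\le p\le\theta|\sigma|\qquad\text{for all }k\le d .
\]
\end{lemma}

\begin{proof}
Take $v=e_d$ in \eqref{eq:div}. By the centroid property,
\[
 \frac{p}{\lambda_d}\ip{a}{e_d}=\sum_{j\ne i}\ip{a-a_j}{e_d}\,\sigma(V\cap V_j).
\]
The choice of $a$ gives $|\ip{a-a_j}{e_d}|\le2|\ip{a}{e_d}|$, and hence $p\le\theta|\sigma|$.

For the other inequality, set
\[
 F(x):=\tfrac12\Bigl(\min_{j\ne i}|x-a_j|^2-|x-a|^2\Bigr),\qquad\eta(x):=\varepsilon y_k-\tfrac12\varepsilon^2 .
\]
Moving $a$ to $a+\varepsilon e_k$ replaces $F$ by $F+\eta$, so optimality gives $\int(F+\eta)_+\,g\le\int F_+\,g$. Almost everywhere,
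\[
 (F+\eta)_+=F_++\eta\mathbf{1}_V+R_\varepsilon,\qquad R_\varepsilon:=|F+\eta|\,\mathbf{1}\{F(F+\eta)<0\}\ge0 .
\]
Since $a$ is the centroid, $\int_V\eta g=-\varepsilon^2p/2$. It follows that $\int R_\varepsilon g\le\varepsilon^2p/2$.

Near a compact subset $C$ of the relative interior of a facet $V\cap V_j$, the function $F$ is affine with gradient $a-a_j$. The integral of $R_\varepsilon g$ along a short normal segment through $x\in C$ is therefore
\[
 \frac{\varepsilon^2y_k^2\,g(x)}{2|a_j-a|}+o(\varepsilon^2)\qquad\text{as }\varepsilon\to0,
\]
uniformly on $C$. Exhausting the facets by such compact sets gives $\liminf_{\varepsilon\to0}\varepsilon^{-2}\int R_\varepsilon g\ge\frac12\int y_k^2\,\rd\sigma$, which completes the proof.
\end{proof}

We now prove a counterpart of Proposition~\ref{prop:anderson} in which the variances are measured on the boundary.

\begin{proposition}\label{prop:upper}
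With $\theta=2\lambda_d$,
\[
 \Delta_{n-1}\le2\theta\Bigl(d+\tfrac14\norm{a}_E^2\Bigr)\exp\Bigl(-\sum_{k:\,\lambda_k>\theta}J(\theta/\lambda_k)\Bigr).
\]
\end{proposition}

\begin{proof}
For $k\le d$, let $t_k:=(1/\theta-1/\lambda_k)_+$, and put $f(x):=\exp(-\frac12\sum_kt_ky_k^2)$. By Jensen's inequality and Lemma~\ref{lem:narrow},
\begin{equation}\label{eq:fsigma}
 \int f\,\rd\sigma\ge\frac p\theta\exp\Bigl(-\frac12\sum_{\lambda_k>\theta}\bigl(1-\theta/\lambda_k\bigr)\Bigr).
\end{equation}
Apply \eqref{eq:div} to $v=fy$. On $V\cap V_j$ we have $\ip{y}{a_j-a}=\frac12|a_j-a|^2$, which is at least $\Delta_{n-1}/(2p)$ by \eqref{eq:remove}. Moreover, $-x_ky_k\le\frac14\ip{a}{e_k}^2$, so
\[
 \dv(gfy)=gf\Bigl(d-\sum_kt_ky_k^2-\sum_k\frac{x_ky_k}{\lambda_k}\Bigr)\le gf\Bigl(d+\tfrac14\norm{a}_E^2\Bigr).
\]
Finally, \eqref{eq:gauss} gives $\int_{\R^d}gf\le\prod_{\lambda_k>\theta}(\theta/\lambda_k)^{1/2}$. Consequently,
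\[
 \frac{\Delta_{n-1}}{2p}\int f\,\rd\sigma\le\Bigl(d+\tfrac14\norm{a}_E^2\Bigr)\prod_{\lambda_k>\theta}(\theta/\lambda_k)^{1/2},
\]
and the claim follows from \eqref{eq:fsigma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By \eqref{eq:rv}, applied to $s\mapsto J(\min\{2/s,1\})$,
\[
 \frac1d\sum_{\lambda_k>\theta}J(\theta/\lambda_k)\to2^{-1/b}\int_0^1J(t^b)\,\rd t=2^{-1/b}\,\frac{b^2}{2(b+1)} .
\]
Take logarithms in Proposition~\ref{prop:upper}, and use $\theta\le2\lambda_1$ and Corollary~\ref{cor:cells}. This gives
\[
 \Bigl(2^{-1/b}\,\frac{b^2}{2(b+1)}+o(1)\Bigr)d\le(1+o(1))\log n+\log(d+\log n).
\]
The last term is $o(d)+o(\log n)$, and the bound follows.
\end{proof}

\subsection{The lower bound}

We now know that $d=O(\log n)$, so that $\lambda_{d+1}=n^{o(1)}$. In this subsection all lengths are divided by $\sqrt{\lambda_{d+1}}$, and the names $a_i$ and $V_i$ are kept for the rescaled objects. The first unused coordinate becomes a standard normal variable $Z$. The marginal on $\R^d$ becomes
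\[
 \mu:=\bigotimes_{k\le d}N(0,s_k),\qquad s_k:=\lambda_k/\lambda_{d+1}\ge1 .
\]
The right-hand side of \eqref{eq:add} becomes $\Delta:=\Delta_n/\lambda_{d+1}=n^{-1+o(1)}$. For $x\in\R^d$, write $\rho(x):=\min_i|x-a_i|^2$.

A new point can capture locations $x$ that are far from it in $\R^d$, provided that $Z$ is large. The first lemma quantifies this. Its conclusion resembles the Kuhn--Tucker condition of rate--distortion theory \citep{B71}, with $\lambda_{d+1}$ acting as the temperature. A similar comparison of variance with temperature governs the splitting of clusters in deterministic annealing \citep{RGF90}.

\begin{lemma}[Testing with an unused direction]\label{lem:test}
Uniformly in $z\in\R^d$,
\[
 \int\min\bigl\{1,e^{(\rho(x)-|x-z|^2)/2}\bigr\}\,\mu(\rd x)\le n^{-1+o(1)} .
\]
\end{lemma}

\begin{proof}
For $t\ge0$, let $A_t:=\{x\in\R^d:|x-z|^2-\rho(x)\le t^2\}$. Apply \eqref{eq:add} to the point $z+(t+1)e_{d+1}$. The integrand is the positive part of
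\[
 \rho(x)-|x-z|^2+2(t+1)Z-(t+1)^2,
\]
and this is at least $4t+3$ when $x\in A_t$ and $Z\ge t+2$. Since $x$ and $Z$ are independent,
\[
 \mu(A_t)\le\frac{\Delta}{\mathbb{P}(Z\ge t+2)}\le\sqrt{2\pi}\,e^{(t+3)^2/2}\Delta .
\]
The integral in the statement equals $\int_0^\infty te^{-t^2/2}\mu(A_t)\,\rd t$. Splitting at $T=\sqrt{2\log n}$ bounds it by $C\Delta T^2e^{3T}+1/n$, where $C$ is an absolute constant.
\end{proof}

This inequality will be used twice. With a random $z$, it limits the number of points of the quantiser near the origin. With $z=0$, it forces $\rho$ to be small near the origin. The two conclusions are compatible only if $d$ is large.

Define $r\ge0$ by
\begin{equation}\label{eq:r}
 r^2:=\min\Bigl\{\frac d2,\ \Bigl(\frac12\sum_{k\le d}\log(1+2s_k)+\log\frac{p_\ast}{2e}\Bigr)_+\Bigr\}.
\end{equation}
This radius is chosen so that no cell is concentrated within distance $r$ of its centroid. Indeed, if $r>0$, then \eqref{eq:gauss} gives
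\begin{equation}\label{eq:ball}
 \mu(|x-a_i|<r)\le e^{r^2}\int e^{-|x-a_i|^2}\mu(\rd x)\le e^{r^2}\prod_{k\le d}(1+2s_k)^{-1/2}\le\frac{p_i}{2e},
\end{equation}
and if $r=0$ the event on the left is empty.

\begin{lemma}[Counting points near the origin]\label{lem:count}
We have
\[
 \sum_{i=1}^ne^{-|a_i|^2/3}\le n^{o(1)}\,(3/2)^{d/2}\,e^{-r^2/6}.
\]
\end{lemma}

\begin{proof}
Let $\nu:=N(0,\frac12I_d)$. For $w\in\R^d$ and $\ell\ge0$, define
\[
 \Psi(w,\ell):=\int\min\bigl\{1,e^{(\ell^2-|w-z|^2)/2}\bigr\}\,\nu(\rd z).
\]
Averaging Lemma~\ref{lem:test} over $z\sim\nu$ gives
\begin{equation}\label{eq:avg}
 \sum_i\int_{V_i}\Psi(x,|x-a_i|)\,\mu(\rd x)\le n^{-1+o(1)} .
\end{equation}
Consider the sets
\[
 V_i':=\{x\in V_i:\ip{x-a_i}{a_i}\le0,\ |x-a_i|\ge r\}.
\]
By \eqref{eq:lc}, \eqref{eq:ball} and Corollary~\ref{cor:cells}, they satisfy $\mu(V_i')\ge p_i/(2e)\ge n^{-1+o(1)}$. In view of \eqref{eq:avg}, it suffices to show that, for all large $d$,
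\begin{equation}\label{eq:claim}
 \Psi(x,|x-a_i|)\ge\tfrac13\,(3/2)^{-d/2}\,e^{r^2/6-|a_i|^2/3}\qquad\text{for }x\in V_i' .
\end{equation}

Fix such an $x$ and put $\ell:=|x-a_i|\ge r$. Choose a unit vector $u$ orthogonal to $a_i$, and let $w:=a_i+\ell u$ and $w':=a_i+ru$. We have $|x|^2\le|a_i|^2+\ell^2=|w|^2$, so Anderson's inequality gives $\Psi(x,\ell)\ge\Psi(w,\ell)$. If $\ip{u}{z}\ge0$, then
\[
 \ell^2-|w-z|^2=2\ell\ip{u}{z}-|a_i-z|^2\ge2r\ip{u}{z}-|a_i-z|^2=r^2-|w'-z|^2 .
\]
Let $G:=\{z:\ip{u}{z}\ge0,\ |w'-z|\ge r\}$. Completing the square, we find
\[
 \Psi(w,\ell)\ge\int_Ge^{(r^2-|w'-z|^2)/2}\,\nu(\rd z)=(3/2)^{-d/2}\,e^{r^2/2-|w'|^2/3}\,\nu'(G),
\]
where $\nu':=N(\frac13w',\frac13I_d)$ and $|w'|^2=|a_i|^2+r^2$.

It remains to check that $\nu'(G)\ge1/3$. Under $\nu'$, the variable $\ip{u}{z}$ is Gaussian with nonnegative mean, so the first condition in $G$ has probability at least $1/2$. Since $r^2\le d/2$, the variable $|w'-z|^2$ has mean
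\[
 \tfrac49|w'|^2+\tfrac13d\ge r^2+\tfrac49|a_i|^2+\tfrac1{18}d
\]
and variance $\frac29d+\frac{16}{27}|w'|^2\le d+|a_i|^2$. By Chebyshev's inequality, the second condition in $G$ fails with probability at most $C/d$, where $C$ is an absolute constant. This proves \eqref{eq:claim}.
\end{proof}

\begin{proposition}\label{prop:lower}
With $r$ as in \eqref{eq:r},
\[
 2\log n\le\sum_{k\le d}\Bigl[\log s_k+\frac32\log\Bigl(1+\frac2{3s_k}\Bigr)\Bigr]-\frac d2\log2-\frac{r^2}6+o(\log n).
\]
\end{proposition}

\begin{proof}
Let $\mu_0:=N(0,I_d)$, and put
\[
 q(x):=\sum_{k\le d}\frac{x_k^2}{s_k},\qquad\tilde\rho(x):=\min\{\rho(x),|x|^2\}.
\]
For $z=0$, the integrand in Lemma~\ref{lem:test} is $e^{(\tilde\rho(x)-|x|^2)/2}$. Writing out the density of $\mu$ turns that lemma into
\begin{equation}\label{eq:cover}
 \int e^{(\tilde\rho-q)/2}\,\rd\mu_0\le n^{-1+o(1)}\prod_{k\le d}s_k^{1/2}.
\end{equation}
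On the other hand, $e^{-\tilde\rho(x)}\le e^{-|x|^2}+\sum_ie^{-|x-a_i|^2}$. By \eqref{eq:gauss} and Lemma~\ref{lem:count},
\begin{equation}\label{eq:pack}
 \int e^{-\tilde\rho}\,\rd\mu_0\le3^{-d/2}\Bigl(1+\sum_ie^{-|a_i|^2/3}\Bigr)\le n^{o(1)}\,2^{-d/2}e^{-r^2/6}.
\end{equation}
The term $1$ has been absorbed here, which is possible because $r^2/6\le d/12\le\frac d2\log\frac32$. H\"older's inequality now eliminates $\tilde\rho$:
\[
 \prod_{k\le d}\Bigl(1+\frac2{3s_k}\Bigr)^{-3/2}=\Bigl(\int e^{-q/3}\,\rd\mu_0\Bigr)^3\le\Bigl(\int e^{(\tilde\rho-q)/2}\,\rd\mu_0\Bigr)^2\int e^{-\tilde\rho}\,\rd\mu_0 .
\]
Insert \eqref{eq:cover} and \eqref{eq:pack}, and take logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We first check that $\delta_b>0$. The function $s\mapsto\frac1{12}\log(2+s)-\frac32\log(1+\frac23s)$ is decreasing on $[0,1]$, and $t^b\le t$ there. Hence
\[
 \delta_b\ge\delta_1=\tfrac13\log2+\tfrac14\log3-\tfrac{15}4\log\tfrac53+\tfrac{17}{12}=0.0067\ldots>0 .
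\]
Write $\delta_b=A+L/12$, where
\[
 A:=\frac{\log2}2-\frac32\int_0^1\log\Bigl(1+\frac23t^b\Bigr)\rd t,\qquad L:=\int_0^1\log(2+t^b)\,\rd t\le\log\frac52<1 .
\]
Since $d=O(\log n)$ and $\int_0^1\log(t^{-b})\,\rd t=b$, Proposition~\ref{prop:lower} and \eqref{eq:rv} give
\begin{equation}\label{eq:final}
 2\log n\le(b-A)d-r^2/6+o(\log n).
\end{equation}
In particular, $\log n=O(d)$. Thus $\delta:=b-\limsup_n2(\log n)/d$ is finite, and terms that are $o(\log n)$ are also $o(d)$.

Pass to a subsequence along which $2(\log n)/d\to b-\delta$. By \eqref{eq:rv} and Corollary~\ref{cor:cells},
\[
 \frac12\sum_{k\le d}\log(1+2s_k)+\log\frac{p_\ast}{2e}=\frac d2(b+L)-\log n+o(d)=\frac d2(L+\delta)+o(d).
\]
Hence $r^2\ge\frac d2\min\{1,L+\delta\}-o(d)$. Dividing \eqref{eq:final} by $d$ and passing to the limit, we obtain
\[
 \delta\ge A+\tfrac1{12}\min\{1,L+\delta\}.
\]
If $L+\delta\ge1$, then $\delta\ge A+\frac1{12}>\delta_b$. Otherwise $\frac{11}{12}\delta\ge\delta_b>0$, and again $\delta\ge\delta_b$. Therefore $\limsup_n2(\log n)/d\le b-\delta_b$, as required.
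\end{proof}

\section{Consequences for Gaussian processes}\label{sec:conseq}

On $L^2[0,1]$, Brownian motion has eigenvalues $\pi^{-2}(k-\frac12)^{-2}$ and the Brownian bridge has eigenvalues $\pi^{-2}k^{-2}$. Fractional Brownian motion with Hurst index $H$ has $\lambda_k\sim c_Hk^{-2H-1}$ \citep{B03,LP04}. Theorem~\ref{thm:main} applies to each of them.

\begin{corollary}\label{cor:BM}
For Brownian motion and the Brownian bridge in $L^2[0,1]$, and for all sufficiently large $n$, every $n$-optimal quantiser satisfies
\[
 1.07\log n\le d_n\le2.13\log n .
\]
For fractional Brownian motion with any $H\in(0,1)$, the dimension $d_n$ has order $\log n$ and $\liminf d_n/\log n>2/(2H+1)$.
\end{corollary}

\begin{proof}
For $b=2$ the upper constant is $3/\sqrt2=2.121\ldots$. The identity
\[
 \int_0^1\log(c+t^2)\,\rd t=\log(1+c)-2+2\sqrt c\,\arctan(1/\sqrt c)
\]
gives $\delta_2=0.1344\ldots$, so the lower constant is $2/(2-\delta_2)=1.072\ldots$. The last claim is the case $b=2H+1$.
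\end{proof}

Corollary~\ref{cor:cells} also determines the limiting shape of the quantiser, through the combination of decentring and compactness used by \citet{L23}. Related results on quantisation radii and limiting shapes are due to \citet{PS12} and \citet{J12}, and we record the statement only as a by-product.

\begin{corollary}
The sets $\alpha_n/\sqrt{2\log n}$ converge to the closed unit ball $K$ of $E$ in the Hausdorff distance of $X$.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:cells} shows that $\alpha_n/\sqrt{2\log n}\subset(1+o(1))K$. Conversely, let $\norm{h}_E<1$ and $z:=\sqrt{2\log n}\,h$. If $\alpha_n$ does not meet $B_3(z)$, then \eqref{eq:add}, the Cameron--Martin formula and Jensen's inequality give
\[
 \Delta_n\ge3\gamma(B_1(z))\ge3\gamma(B_1(0))\,n^{-\norm{h}_E^2}.
\]
This is impossible for large $n$, since $\Delta_n=n^{-1+o(1)}$. The compact set $K$ has finite $\varepsilon$-nets consisting of such points $h$, and the claim follows.
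\end{proof}

\section{Closing remarks}\label{sec:closing}

Shannon's solution predicts the error of an optimal quantiser, but by Theorem~\ref{thm:main} it does not predict the dimension. This is compatible with the numerical evidence for \eqref{eq:conj}. The theorem is asymptotic, and for Brownian motion the excess $0.07\log n$ is less than one dimension for all $n\le10^6$.

The theorem does not identify the correct constant, nor does it show that $d_n/\log n$ converges. The variances and H\"older exponents in the lower bound were chosen for simplicity, and $\delta_b$ is not optimal. In the upper bound, the factor $2^{1/b}$ comes entirely from the estimate $|\ip{a-a_j}{e_d}|\le2|\ip{a}{e_d}|$ in Lemma~\ref{lem:narrow}. Without it the constant would be $2(b+1)/b^2$, which is $3/2$ for Brownian motion. This is the value suggested by Proposition~\ref{prop:anderson} for a cell of mass $1/n$, centred at the origin, with equal variances in all quantised directions. Whether optimal quantisers contain such a cell remains open.

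\end{document}
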